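\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}
\newcommand{\deq}{\mathrel{\dot\approx}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\gnd}{\mathcal{G}}
\newcommand{\gmodels}{\models_{\mathrm{g}}}
\newcommand{\Red}{\mathit{Red}}
\newcommand{\HRedC}{\mathit{HRed}_{\mathrm{C}}}
\newcommand{\HRedI}{\mathit{HRed}_{\mathrm{I}}}
\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\rn}[1]{\textnormal{\textsc{#1}}}
\DeclareMathOperator{\mgu}{mgu}

\title{A Direct Completeness Proof for\\ Lambda-Free Higher-Order Superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
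Bentkamp, Blanchette, Cruanes, and Waldmann introduced four superposition
calculi for clausal $\lambda$-free higher-order logic that tolerate nonmonotonic
term orders. We give a short, self-contained proof of their static and dynamic
refutational completeness. It defines normal forms by recursion on ground terms
and examines a single least false clause. It uses no first-order completeness
theorem, no confluence argument, and no saturation framework. For three of the
calculi, we obtain the theorem exactly as published. For the extensional
nonpurifying calculus, we show that the published statement is false, owing to a
slip in the definition of redundant inferences, and we prove the theorem with the
definition on which the original proof relies.
\end{abstract}

\section{Introduction}

Superposition owes much of its efficiency to the fact that it never rewrites at
variables. In first-order logic the justification is easy: if the value of a
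variable $x$ is replaced by a smaller, equal term, the clause instance becomes
smaller and keeps its truth value. Once variables can be applied, this argument
breaks down. Natural term orders may have $a \succ b$ and yet $a\,g \prec b\,g$
for some argument $g$. The new instance may then be larger, and the equations
needed to compare the two instances may lie beyond the reach of the induction
hypothesis.

Bentkamp, Blanchette, Cruanes, and Waldmann \cite{BBCW21} designed four calculi
that overcome this obstacle in $\lambda$-free higher-order logic
(Sections~\ref{sec:logic} and~\ref{sec:calculi}). Their main result is that the
calculi are statically and dynamically refutationally complete
\cite[Theorems 4.20 and 4.21]{BBCW21}. The proof passes through three logics and
sixteen auxiliary results. It also imports Bachmair and Ganzinger's completeness
proof \cite{BG94} and the saturation framework of Waldmann et al.\ \cite{WTRB20}.
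Its hardest step shows that every ground superposition without a nonground
counterpart is redundant, which is a statement about arbitrary models.

We prove completeness without that step (Section~\ref{sec:completeness}). It is
enough to consider one interpretation, in which terms have normal forms, and one
clause, the least false one. If changing the value of $x$ from $a$ to $b$ makes
this clause smaller, it makes it true. We then look at an \emph{innermost}
subterm whose value has changed and normalize its arguments. This isolates a
single false equation $a\,\bar g \eq b\,\bar g$. That equation turns out to be
either covered by the induction hypothesis or equivalent to the true equation
used in the superposition, a contradiction in both cases.

The proof covers all four calculi, with polymorphism, literal selection, and
redundancy including subsumption, and it relies on no earlier completeness
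result. One correction to the statement is unavoidable. In the extensional
nonpurifying calculus, the published criterion declares too many \rn{ArgCong}
inferences redundant, and we exhibit a saturated unsatisfiable set of seven
nonempty clauses (Section~\ref{sec:counterexample}). For that calculus we use the
condition on \rn{ArgCong} that the original proof takes for granted. The
inference rules and the clauses that may be deleted remain the same.

\section{Logic}
\label{sec:logic}

This section and the next recall the setting of \cite{BBCW21}.

\subsection{Syntax}

Types are built from type variables and type constructors, among them the binary
constructor $\to$. A \emph{head} is a typed variable or a symbol
$\cst f\langle\bar\tau\rangle$ with its type arguments. Terms are built from
heads by well-typed application, so each term is uniquely of the form
$h\,\bar s_n = h\,s_1\dots s_n$ with $h$ a head and $n \ge 0$. This occurrence of
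$h$ is \emph{applied} if $n>0$. A term is \emph{ground} if it has no type or term
variables. The signature includes a symbol of type $\Pi\alpha.\,\alpha$, so there
are ground terms of every ground type. Unifiable terms have a most general
unifier $\sigma$. We take it to be idempotent, so that $\sigma\theta=\theta$ for
every unifier $\theta$.

The \emph{green subterms} of $h\,\bar s_n$ are the term itself and the green
subterms of the $s_i$. The prefixes $h\,\bar s_k$ with $k<n$ are subterms but are
not in green position. We write $s\langle u\rangle$ to single out a green
occurrence of $u$. Green occurrences remain green under substitution, and every
occurrence of a variable is the head of a green subterm.

A literal $s \deq t$ is an unordered equation $s \eq t$ or disequation
$s \noteq t$ between terms of the same type. A clause is a finite multiset of
literals, and $\bot$ is the empty clause. We write $\gnd(C)$ and $\gnd(N)$ for
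the sets of ground instances of a clause $C$ and of a clause set $N$.

\subsection{Semantics}

An interpretation consists of a collection $\mathcal U$ of nonempty universes, an
operation $\mathcal J_{\mathsf{ty}}(\kappa)$ on $\mathcal U$ for each type
constructor $\kappa$, an element $\mathcal J(\cst f,\bar U)$ of the appropriate
universe for each symbol $\cst f$ and choice of universes $\bar U$ for its type
arguments, and maps
$\mathcal E_{U,V} : \mathcal J_{\mathsf{ty}}(\to)(U,V) \to (U \to V)$ that
interpret application. It is \emph{extensional} if all $\mathcal E_{U,V}$ are
injective. It is a model of $N$ if every clause of $N$ is true under every
valuation of the type and term variables. We write $N \models \bot$ if $N$ has no
model (for the intensional calculi) or no extensional model (for the extensional
calculi).

\section{The Calculi}
\label{sec:calculi}

Each calculus is intensional or extensional, and nonpurifying or purifying.

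\subsection{The Inference Rules}

The calculi depend on a term order $\succ$ that is stable under grounding
substitutions. On ground terms it must be total and well founded, make each term
larger than its proper subterms, and satisfy
$s\langle t\rangle \succ s\langle t'\rangle$ whenever $t \succ t'$. It is
extended to literals and clauses by the usual multiset constructions. Ground
literals are thus compared by their larger sides, then by polarity (negative
above positive), and then by their smaller sides.

A selection function selects some negative literals in each clause. A literal $L$
of $C$ is (\emph{strictly}) \emph{eligible} w.r.t.\ $\sigma$ if it is selected,
or if nothing is selected and $L\sigma$ is (strictly) maximal in $C\sigma$. All
calculi have the following rules, whose premises are renamed apart:
\begin{gather*}
\frac{D' \lor t \eq t' \qquad C' \lor s\langle u\rangle \deq s'}
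     {(D' \lor C' \lor s\langle t'\rangle \deq s')\sigma}\;\rn{Sup}
\qquad\qquad
\frac{C' \lor s \noteq s'}{C'\sigma}\;\rn{ERes}
\\[1.5ex]
\frac{C' \lor s' \eq t' \lor s \eq t}
     {(C' \lor t \noteq t' \lor s \eq t')\sigma}\;\rn{EFact}
\qquad\qquad
\frac{C' \lor s \eq s'}
     {C'\sigma \lor s\sigma\,\bar x \eq s'\sigma\,\bar x}\;\rn{ArgCong}
\end{gather*}
The last literal of each premise must be eligible w.r.t.\ $\sigma$, and strictly
so if it is positive and the rule is \rn{Sup} or \rn{ArgCong}. In \rn{ERes} and
\rn{EFact}, $\sigma=\mgu(s,s')$, and \rn{EFact} requires
$s\sigma \not\preceq t\sigma$. In \rn{ArgCong}, $\bar x$ is a nonempty tuple of
distinct fresh variables and $\sigma$ is the most general type substitution
making the conclusion well typed. In \rn{Sup}, with left premise $D$ and right
premise $C$, we require $\sigma=\mgu(t,u)$, $t\sigma\not\preceq t'\sigma$,
$s\langle u\rangle\sigma\not\preceq s'\sigma$, $C\sigma\not\preceq D\sigma$, and
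the following condition.

\begin{definition}[Variable condition]
\label{def:varcond}
There is a \emph{variable overlap} if
\[ u = x\,\bar v_n, \qquad t = \tilde t\,\bar y_n, \qquad t' = \tilde t'\,\bar y_n, \]
where $x$ is a variable, $\bar y_n$ are distinct variables occurring nowhere else
in $D$, and, in the intensional calculi, $n=0$. The purifying calculi forbid
variable overlaps. The nonpurifying calculi allow one only if some grounding
substitution $\theta$ satisfies $t\sigma\theta \succ t'\sigma\theta$ and
$C\sigma\theta \prec C\{x\mapsto\tilde t'\}\sigma\theta$.
\end{definition}

The extensional calculi have two more rules, the second without premises:
\[
\frac{C' \lor s\,\bar x \eq s'\,\bar x}{C' \lor s \eq s'}\;\rn{PosExt}
\qquad
\frac{}{x\,(\cst{diff}\langle\alpha,\beta\rangle\,x\,y) \noteq
        y\,(\cst{diff}\langle\alpha,\beta\rangle\,x\,y) \lor x \eq y}\;\rn{Ext}
\]
In \rn{PosExt}, the last literal of the premise is strictly eligible, and
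$\bar x$ are distinct variables that do not occur in $C'$, $s$, or $s'$.

Call a disequation between two variables a \emph{link}. The purifying calculi
work only with \emph{pure} clauses. In the intensional case, this means that a
variable with an applied occurrence has unapplied occurrences only in links. In
the extensional case, it means that all occurrences of a variable outside links
have the same argument tuple. \rn{PosExt} preserves purity, and other conclusions
are purified as necessary. The purification procedure plays no role below.

Finally, selection is restricted. In the purifying calculi, selected literals
contain no variable of functional type. In the nonpurifying calculi, if
$x\,\bar w$ is a maximal term of a clause and $x\,\bar v$ is a green subterm of a
selected literal, then $\bar v=\bar w$.

\subsection{The Redundancy Criterion}
\label{ssec:redundancy}

A \emph{green congruence} is an equivalence relation $\sim$ on ground terms,
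relating only terms of the same type, such that $t\sim t'$ implies
$s\langle t\rangle \sim s\langle t'\rangle$. It gives truth values to ground
clauses by reading $\eq$ as $\sim$. We write $M \gmodels E$ if $E$ is true in
every green congruence in which all clauses of $M$ are true. In \cite{BBCW21},
this relation is described as first-order entailment after recursively encoding
$\cst f\,\bar s_n$ as $\cst f_n(\bar s_n)$. The descriptions agree because the
encoding turns green congruences into the congruences on ground first-order
terms.

For a set $M$ of ground clauses, let $M_{\prec E}$ consist of its members smaller
than $E$, and let
\[ \Red(M) = \{E \mid M_{\prec E} \gmodels E\}. \]
A clause $C$ belongs to $\HRedC(N)$ if each of its ground instances is in
$\Red(\gnd(N))$ or is an instance of a clause of $N$ that strictly subsumes $C$.
Here $C'$ subsumes $C$ if $C'\rho\subseteq C$ for some $\rho$, and strictly so if
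the converse fails.

A \emph{ground selection function} selects in each ground clause the literals
corresponding to those selected in some clause of which it is an instance. Given
such a function, the \emph{ground inferences} are
\begin{itemize}
\item the \rn{Sup}, \rn{ERes}, and \rn{EFact} inferences on ground clauses;
\item the ground \rn{ArgCong} inferences, which derive
  $E \lor s\,\bar g \eq s'\,\bar g$ from $E \lor s\eq s'$, for a nonempty ground
  tuple $\bar g$, if $s \eq s'$ is strictly eligible;
\item in the extensional calculi, the ground instances of \rn{Ext}.
\end{itemize}
An inference of the first kind is \emph{redundant} w.r.t.\ $M$ if a premise is in
$\Red(M)$ or the conclusion follows by $\gmodels$ from the clauses of $M$ smaller
than the rightmost premise. An inference of the other two kinds, with conclusion
$E$, is redundant if $E \in M\cup\Red(M)$ (nonpurifying calculi) or
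$M\gmodels E$ (purifying calculi).

A \emph{ground instance} of an inference is a ground inference obtained by
applying one substitution to its premises and its unpurified conclusion. An
inference other than \rn{PosExt} belongs to $\HRedI(N)$ if, for every ground
selection function, all its ground instances are redundant w.r.t.\ $\gnd(N)$. A
\rn{PosExt} inference with conclusion $C$ belongs to $\HRedI(N)$ if
\begin{equation}
\label{eq:concl}
\gnd(C) \subseteq \gnd(N) \cup \Red(\gnd(N)).
\end{equation}
This is the published criterion. We use it unchanged for three of the calculi.

\begin{quote}
\textbf{Amendment.} In the extensional nonpurifying calculus, an \rn{ArgCong}
inference belongs to $\HRedI(N)$ only if its conclusion $C$
satisfies~\eqref{eq:concl}.
\end{quote}

The original proof assumes that saturation guarantees this property
\cite[proof of Lemma 4.18, Case 2.2]{BBCW21}. It holds whenever the conclusion is
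in $N$ or in $\HRedC(N)$. Section~\ref{sec:counterexample} shows that the theorem
fails without it.

\section{Refutational Completeness}
\label{sec:completeness}

\begin{definition}[Saturation and fairness]
A clause set $N$ is \emph{saturated} if all inferences from $N$ are in
$\HRedI(N)$. A \emph{derivation} is a finite or infinite sequence $(N_i)_i$ of
clause sets with $N_i\setminus N_{i+1}\subseteq\HRedC(N_{i+1})$. Its
\emph{persistent} clauses are those in $\bigcup_i\bigcap_{j\ge i}N_j$. It is
\emph{fair} if every inference from persistent clauses is in some $\HRedI(N_i)$.
\end{definition}

Fix one of the four calculi and a fair derivation $(N_i)_i$ in which $\bot$ never
appears. Let
\[ N=\textstyle\bigcup_i N_i, \qquad M=\gnd(N), \qquad M^\circ=M\setminus\Red(M). \]
We will construct a model of $N$. After recording what fairness says about
$M^\circ$, we define a green congruence, show that it makes $M$ true, and take
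the quotient.

\subsection{Consequences of Fairness}

\begin{lemma}
\label{lem:persistent}
Every clause $E\in M^\circ$ is an instance of a persistent clause.
\end{lemma}
\begin{proof}
Up to renaming, $E$ is an instance of only finitely many clauses. Among those in
$N$, choose a clause $C$ that none of the others strictly subsumes. Since
$E\notin\Red(M)$, we have $C\notin\HRedC(N_i)$ for all $i$. Hence $C$ is never
deleted.
\end{proof}

Fix a representation $C\theta$ with $C$ persistent for each clause of $M^\circ$.
From now on, writing a clause of $M^\circ$ as an instance refers to this
representation. For two premises, we rename apart and use a common $\theta$.
Selecting in $C\theta$ the literal occurrences selected in $C$, and using the
given selection function on ground clauses outside $M^\circ$, defines a ground
selection function. Ground inferences refer to this function.

A ground \rn{Sup} inference from $D\theta\in M^\circ$ into $C\theta\in M^\circ$
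is \emph{liftable} if the rewritten occurrence is the instance of a green
occurrence $u$ in $C$ for which the variable condition holds. We also call all
ground inferences from $M^\circ$ by the other rules liftable.

\begin{lemma}[Lifting]
\label{lem:lifting}
Every liftable ground inference is redundant w.r.t.\ $M$.
\end{lemma}
\begin{proof}
Consider the same rule on the corresponding literals and subterms of the
persistent clauses. Its substitution $\sigma$ exists and satisfies
$\sigma\theta=\theta$; for \rn{ArgCong}, we extend $\theta$ suitably to the fresh
variables. Each order or maximality condition says that some comparison fails
after applying $\sigma$. If it held, it would by stability hold after applying
$\theta$, contradicting the ground condition. Selected literals correspond by
construction. So the ground inference is an instance of an inference from
persistent clauses. By fairness it is redundant w.r.t.\ some $\gnd(N_i)$, and
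hence w.r.t.\ the superset $M$.
\end{proof}

\begin{lemma}[Changing arguments]
\label{lem:arguments}
Let $D\theta\in M^\circ$, where
$D = D'\lor \tilde t\,\bar y_n\eq\tilde t'\,\bar y_n$ is as in
Definition~\ref{def:varcond} and the last literal is strictly eligible in
$D\theta$. Then every well-typed ground clause
$D'\theta\lor\tilde t\theta\,\bar g_k\eq\tilde t'\theta\,\bar g_k$ is in
$M\cup\Red(M)$, provided that $k\le n$ or the calculus is nonpurifying.
\end{lemma}
\begin{proof}
If $k=n$, the clause is an instance of $D$. If $k>n=0$, it is the conclusion of a
ground \rn{ArgCong} inference from $D\theta$, and Lemma~\ref{lem:lifting}
applies. Otherwise $n>0$, so the calculus is extensional. The clause is then an
instance of the conclusion of a \rn{PosExt} inference ($k<n$) or an \rn{ArgCong}
inference ($k>n$) from $D$, whose eligibility condition holds by stability.
Fairness and~\eqref{eq:concl} give the claim.
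\end{proof}

The case $k>n>0$ of this lemma is the only use of the amendment.

\subsection{Normal Forms}

By recursion along $\succ$, we assign to each ground term $s$ a term
$s\nf\preceq s$ of the same type. We write $s\sim t$ for $s\nf=t\nf$ and call $s$
\emph{normal} if $s\nf=s$. ``True'' and ``false'' will refer to $\sim$.

Suppose that $\nf$ is defined below $s=h\,\bar s$. A \emph{candidate} for $s$ is
a clause $E\lor s\eq t$ of $M^\circ$ such that $s\succ t$, the literal $s\eq t$
is strictly eligible, and $E$ becomes false when every side equal to $s$ is
replaced by $t$. After this replacement all terms are smaller than $s$, so their
normal forms are already known. Define
\[
s\nf=\begin{cases}
(h\,(s_1\nf)\dots(s_n\nf))\nf & \text{if some argument $s_i$ is not normal;}\\
t\nf & \text{if all $s_i$ are normal and $E\lor s\eq t$ is the least candidate for $s$;}\\
s & \text{if all $s_i$ are normal and $s$ has no candidate.}
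\end{cases}
\]
The recursive call in the first case is on a smaller term because arguments are
green subterms. In the second case, we call the least candidate
\emph{productive} and say that it \emph{reduces} $s$ to $t$.

\begin{lemma}[Normal forms]
\label{lem:nf}
\leavevmode
\begin{enumerate}
\item The relation $\sim$ is a green congruence, and $s\nf$ is the least term
  equivalent to $s$.
\item If $E\lor l\eq r$ reduces $l$ to $r$, then $l\sim r$ and $E$ is false.
\item A term is nonnormal if and only if a productive clause reduces one of its
  green subterms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By definition, $(h\,\bar s)\nf$ depends only on $h$ and the $s_i\nf$. By
induction, $s\nf\nf=s\nf$. Hence $s\nf\sim s$, and $s\nf=t\nf\preceq t$ for all
$t\sim s$.

(2) We have $l\nf=r\nf$, so replacing $l$ by $r$ does not alter the truth value
of $E$.

(3) If $l$ is reduced to $r$, then $s\langle l\rangle$ is equivalent to the
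smaller term $s\langle r\rangle$. Conversely, a nonnormal term is itself reduced
or has a nonnormal argument, to which induction applies.
\end{proof}

\subsection{The Least False Clause}

The next lemma contains all the reasoning about nonmonotonicity.

\begin{lemma}
\label{lem:key}
Suppose that $C\theta\in M^\circ$ is the least false clause of $M$. Then every
ground \rn{Sup} inference from a productive clause $D\theta$ into $C\theta$ is
liftable.
\end{lemma}
\begin{proof}
Write $D=D'\lor t\eq t'$, where $D\theta$ reduces $l=t\theta$ to $r=t'\theta$.
Let $L$ be the literal $s\deq s'$ of $C$ such that $l$ is rewritten in $s\theta$,
and let $m$ be the largest term of $C\theta$. If $L$ is not selected, then
$L\theta$ is the largest literal of $C\theta$ and $s\theta=m$.

Replacing green subterms of $C\theta$ by smaller equivalent terms yields a
smaller false clause. By minimality, no instance of $C$ arises in this way. In
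particular, for every variable $z$ of $C$,
\begin{equation}
\label{eq:normal}
\text{the proper green subterms of $z\theta$ are normal, and so is $z\theta$ if
$z$ is never applied in $C$.}
\end{equation}
The arguments of a term $(h\,\bar w)\theta$ are those of $h\theta$ followed by
$\bar w\theta$. Thus a green occurrence in $s\theta$ either is the instance of a
green occurrence in $s$ or is a proper green subterm of some $z\theta$. Since $l$
is not normal, the rewritten occurrence is $u\theta$ for a green occurrence $u$
in $s$.

Assume that the variable condition fails. In the notation of
Definition~\ref{def:varcond}, $u=x\,\bar v$. Let
\[ a=x\theta=\tilde t\theta,\qquad b=\tilde t'\theta,\qquad\text{so that}\qquad
   l=a\,(\bar v\theta),\qquad r=b\,(\bar v\theta). \]
Let $\theta'$ map $x$ to $b$ and agree with $\theta$ elsewhere. We claim that
\begin{equation}
\label{eq:small}
a\,\bar g\sim b\,\bar g\quad\text{whenever}\quad
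a\,\bar g\prec m\ \text{ and }\ b\,\bar g\prec m,
\end{equation}
provided that $\bar g$ is empty or the calculus is nonpurifying. Indeed, the
clause $D'\theta\lor a\,\bar g\eq b\,\bar g$ is in $M\cup\Red(M)$ by
Lemma~\ref{lem:arguments}. All its literals are smaller than the largest literal
of $C\theta$: the last one by assumption, and the others because they are smaller
than $l\eq r$ and $D\theta\prec C\theta$. So the clause follows from
$M_{\prec C\theta}$ and is true. Since $D'\theta$ is false, \eqref{eq:small}
follows.

\medskip\noindent
\textsc{Case 1 (Nonpurifying calculi):}\enskip
The failure of the variable condition gives $C\theta'\preceq C\theta$. The two
clauses are distinct: if $a$ and $b$ differ in size, so do the clauses, and
otherwise, as $a\ne b$, the subterm $a$ occurs less often in $C\theta'$. Hence
$C\theta'$ is true, and none of its terms exceeds $m$.

Since $C\theta$ is false, $C$ has a green subterm $w$ with
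$w\theta\not\sim w\theta'$. Choose an innermost one, $w=h\,\bar w$. Then
$\bar w\theta$ and $\bar w\theta'$ have the same tuple $\bar g$ of normal forms.
Hence $h\theta\ne h\theta'$, so $h=x$, and
\[ a\,\bar g\not\sim b\,\bar g,\qquad
   a\,\bar g\preceq w\theta\preceq m,\qquad
   b\,\bar g\preceq w\theta'\preceq m. \]
By~\eqref{eq:small}, one of $a\,\bar g$ and $b\,\bar g$ equals $m$. We deduce
that $\bar g\sim\bar v\theta$ componentwise.
\begin{itemize}
\item Suppose that $L$ is selected. Since $w\theta=m$ or $w\theta'=m$, stability
  shows that $x\,\bar w$ is a maximal term of $C$. The selection restriction
  gives $\bar w=\bar v$, so $\bar g\sim\bar v\theta$.
\item Otherwise $l$ is a green subterm of $s\theta=m$. It cannot lie in the
  normal terms $\bar g$. Nor can it lie in an argument of $a$ or $b$, because
  $a\preceq l$ and $b\preceq r\prec l$. So $l=m$, that is, $a\,(\bar v\theta)$
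  equals $a\,\bar g$ or $b\,\bar g$. As $a$ and $b$ have the same type, the
  tuples $\bar v\theta$ and $\bar g$ have the same length and are therefore
  equal.
\end{itemize}
Thus $a\,\bar g\sim l\sim r\sim b\,\bar g$, a contradiction.

\medskip\noindent
\textsc{Case 2 (Purifying calculi):}\enskip
If every occurrence of $x$ in $C$ had the argument tuple $\bar v$, then
$C\theta'$ would arise from $C\theta$ by replacing green occurrences of $l$ by
$r$, which is impossible. So $x$ occurs with two different argument tuples, and
in particular it is applied somewhere. Therefore $a\prec m$ and, by the selection
restriction, $L$ is not selected. Then $s\theta=m\ne x\theta$, so $L$ is not a
link.

In the intensional calculus, $u=x$ occurs unapplied in $L$, which contradicts
purity. In the extensional calculus, purity says that $x$ occurs only as
$x\,\bar v$ outside links. Passing from $\theta$ to $\theta'$ thus replaces green
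occurrences of $l$ by $r$ outside links, and replaces $a$ by $b$ in the links
$x\noteq y$. Since $a\prec m$ and $b\preceq r\prec m$, we have $a\sim b$
by~\eqref{eq:small}. So $C\theta'$ is false.

Each link $x\noteq y$ is false under $\theta$, so $y\theta\sim a\prec m$. It
follows that $y\theta\prec m$: otherwise $y\theta=m$ would be nonnormal while $y$
is never applied, contrary to~\eqref{eq:normal}. Under $\theta'$, both sides of
the link are therefore smaller than $m$. Hence every literal that changes,
including $L\theta$ itself, becomes smaller than $L\theta$. This gives
$C\theta'\prec C\theta$, contradicting minimality.
\end{proof}

\begin{lemma}
\label{lem:true}
Every clause of $M$ is true.
\end{lemma}
\begin{proof}
Otherwise, let $F$ be the least false clause of $M$. It does not follow from
smaller clauses of $M$, so $F\in M^\circ$. Consider a ground \rn{ERes} or
\rn{EFact} inference from $F$, or a ground \rn{Sup} inference from a productive
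clause into $F$. By Lemmas~\ref{lem:lifting} and~\ref{lem:key}, it is redundant.
Its premises are in $M^\circ$, so its conclusion follows from $M_{\prec F}$ and
is true. We exhibit such an inference with a false conclusion.

Since $F\ne\bot$, we can write $F=E\lor s\deq s'$ with the last literal eligible
and $s\succeq s'$. If $s=s'$, this literal is negative, and \rn{ERes} derives the
false clause $E$. So let $s\succ s'$. If the literal is positive and $E$ contains
some $s\eq v$ with $v\sim s'$, then \rn{EFact} derives the false clause
$E\lor s'\noteq v$. Assume that this is not the case either. In particular, the
literal is strictly eligible if it is positive.

We claim that a productive clause $E'\lor l\eq r$ smaller than $F$ reduces a
green subterm $l$ of $s$.
\begin{itemize}
\item If the literal is negative, then $s\sim s'\prec s$, and
  Lemma~\ref{lem:nf}(3) provides the clause. It is smaller than $F$ because
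  $l\preceq s$.
\item If $s$ has a nonnormal argument, the same lemma provides the clause, with
  $l\prec s$.
\item Otherwise the literal is positive and the arguments of $s$ are normal.
  Every literal of $E$ with a side $s$ has the form $s\eq v$ with $v\prec s$ and
  $v\not\sim s'$. Hence $F$ is a candidate for $s$. The least candidate reduces
  $s$. Being true, it differs from $F$ and so is smaller.
\end{itemize}
Now \rn{Sup} derives $E'\lor E\lor s\langle r\rangle\deq s'$, which is false by
Lemma~\ref{lem:nf}.
\end{proof}

\subsection{The Model}

\begin{lemma}
\label{lem:model}
The set $N$ has a model. In the extensional calculi, it has an extensional model.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:lifting} and~\ref{lem:true}, the conclusions of ground
\rn{ArgCong} inferences from $M^\circ$ are true. In the extensional calculi, so
are the ground instances of \rn{Ext}.

We show $s\,g\sim(s\nf)\,g$ for well-typed ground terms by induction on $s$ along
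$\succ$. For normal $s$ this is trivial. Otherwise $s=s\langle l\rangle$, where
some $E\lor l\eq r$ reduces $l$ to $r$. Let $s'=s\langle r\rangle$. If $l$ is a
proper subterm of $s$, then $s\,g\sim s'\,g$ by green congruence. If $l=s$, the
same follows because $E\lor l\,g\eq r\,g$ is true and $E$ is false. The induction
hypothesis for $s'$ finishes the step. Consequently, $s\sim s'$ and $g\sim g'$
always imply $s\,g\sim s'\,g'$.

For each ground type $\tau$, let $U_\tau$ be the set of equivalence classes $[s]$
of ground terms of type $\tau$. These sets are nonempty and pairwise disjoint.
Take them as universes, and put
\[
\mathcal J_{\mathsf{ty}}(\kappa)(U_{\bar\tau})=U_{\kappa(\bar\tau)},\qquad
\mathcal J(\cst f,U_{\bar\tau})=[\cst f\langle\bar\tau\rangle],\qquad
\mathcal E([s])([g])=[s\,g].
\]
Every valuation has the form $\alpha\mapsto U_{\alpha\theta}$,
$x\mapsto[x\theta]$ for a grounding substitution $\theta$, and under it each term
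$t$ denotes $[t\theta]$. By Lemma~\ref{lem:true}, we have a model of $N$.

In the extensional calculi, suppose that $\mathcal E([s])=\mathcal E([t])$. Then
$s\,(\cst{diff}\,s\,t)\sim t\,(\cst{diff}\,s\,t)$, and the corresponding instance
of \rn{Ext} gives $[s]=[t]$.
\end{proof}

The following theorems hold for each of the four calculi, with the redundancy
criterion of Section~\ref{ssec:redundancy}, amended in the extensional
nonpurifying case.

\begin{theorem}[Dynamic refutational completeness]
\label{thm:dynamic}
If $(N_i)_i$ is a fair derivation and $N_0\models\bot$, then $\bot\in N_i$ for
some $i$.
\end{theorem}
\begin{proof}
Otherwise Lemma~\ref{lem:model} gives a model, of the required kind, of
$\bigcup_iN_i\supseteq N_0$.
\end{proof}

\begin{theorem}[Static refutational completeness]
\label{thm:static}
If $N$ is saturated, then $N\models\bot$ if and only if $\bot\in N$.
\end{theorem}
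\begin{proof}
The one-element sequence $(N)$ is a fair derivation, so
Theorem~\ref{thm:dynamic} gives one direction. The other is trivial.
\end{proof}

\section{The Need for the Amendment}
\label{sec:counterexample}

This section is not needed for the proof above. It shows why the statement had to
be corrected. Under the published criterion, an \rn{ArgCong} inference from
$D'\lor\tilde t\,y\eq\tilde t'\,y$ is checked only for those values of $y$ that
make the last literal strictly eligible. The variable condition relies on the
other values too.

\begin{theorem}
Without the amendment, Theorems~\ref{thm:dynamic} and~\ref{thm:static} fail for
the extensional nonpurifying calculus.
\end{theorem}
\begin{proof}
Take base types $\iota,\kappa$ and symbols
$\cst a,\cst b,\cst e:\iota\to\iota\to\kappa$, $\;\cst p,\cst q:\iota$, and
$\cst c:\kappa$. Give $\cst e,\cst p,\cst b,\cst a,\cst c,\cst q$ the weights
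$1,2,4,5,10,11$, and give the two mandatory polymorphic symbols the weight $20$.
The weight of a ground term is that of its head plus those of its arguments,
except that the first argument of $\cst e$ counts twice and the second ten times.
Compare ground terms by weight, then by a well-order on heads, then by the number
of arguments, and then lexicographically by arguments. This Knuth--Bendix order
with argument coefficients meets all requirements, with nonground terms left
incomparable. The terms of weight at most $16$ are the following:
\[
\begin{array}{ccccccccccccc}
\cst e&\cst p&\cst b&\cst a&\cst e\,\cst p&\cst b\,\cst p&\cst a\,\cst p&
\cst b\,\cst p\,\cst p&\cst a\,\cst p\,\cst p&\cst c&\cst q&
\cst b\,\cst q&\cst a\,\cst q\\
1&2&4&5&5&6&7&8&9&10&11&15&16
\end{array}
\]
Call a ground clause \emph{heavy} if it contains any other term. Select no
literals, and let $N$ consist of
\begin{gather*}
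\cst a\eq\cst e\qquad \cst b\eq\cst e\qquad
\cst a\,\cst p\eq\cst e\,\cst p\qquad \cst b\,\cst p\eq\cst e\,\cst p\qquad
\cst a\,\cst p\,\cst p\noteq\cst b\,\cst p\,\cst p\\
D(y)\;=\;\cst c\noteq\cst c\lor\cst a\,y\eq\cst b\,y\qquad\quad
C(x)\;=\;x\,\cst q\noteq\cst b\,\cst q\lor x\,\cst p\,\cst p\eq\cst b\,\cst p\,\cst p
\end{gather*}
The first, second, and fifth clauses have no common model. It suffices to show
that $N$ is saturated.

No green congruence satisfies $D(\cst q)$, $C(\cst a)$, and the fifth clause
together. Hence every heavy clause is in $\Red(\gnd(N))$. So are the tautology
$C(\cst b)$ and the clause $D(\cst p)$, which follows from the smaller third and
fourth clauses. The remaining members of $\gnd(N)$ are the five unit clauses,
$D(\cst q)$, and $C(\cst a)$.

Among these, the only ground \rn{Sup}, \rn{ERes}, or \rn{EFact} inference is the
superposition of $D(\cst q)$ into $C(\cst a)$. But the calculus has no \rn{Sup}
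inference from $D(y)$ into $C(x)$. Rewriting with $\cst b\,y$ is excluded by
$\cst b\,\cst q\prec\cst a\,\cst q$. The overlap of $\cst a\,y$ with $x\,\cst q$
is a variable overlap, and it is excluded by $C(\cst a)\succ C(\cst b)$. So all
inferences from $N$ by these three rules are redundant.

All ground instances of \rn{Ext} are heavy. The only new clause derivable by
\rn{PosExt} is $\cst c\noteq\cst c\lor\cst a\eq\cst b$, which follows from the
smaller first and second clauses. Finally, $D(\cst p)$ admits no ground
\rn{ArgCong} inference, because its largest literal is $\cst c\noteq\cst c$. The
conclusion of any other ground \rn{ArgCong} inference from $\gnd(N)$ is heavy or
is the third or fourth clause of $N$. Thus $N$ is saturated.
\end{proof}

With the amendment, $N$ is not saturated: \rn{ArgCong} on $D(y)$ must also
account for the clause
$\cst c\noteq\cst c\lor\cst a\,\cst p\,\cst p\eq\cst b\,\cst p\,\cst p$.

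\begin{remark}
One can instead keep the published criterion and relax the variable condition of
this calculus, also allowing a variable overlap whenever $n>0$ and $x$ occurs in
$C$ with more than $n$ arguments. Our proof covers this variant, because Case~1
of Lemma~\ref{lem:key} then never needs Lemma~\ref{lem:arguments} with $k>n>0$.
\end{remark}

\section{Discussion and Related Work}

The closest work is the original proof \cite{BBCW21}, which extends a conference
paper \cite{BBCW18}. From it we take the comparison of $C\theta$ with $C\theta'$,
the bounded equations~\eqref{eq:small}, and the quotient model. The main
difference lies in Lemma~\ref{lem:key}, which replaces their Lemma~4.18. For the
nonpurifying calculi, they connect the two instances by two rewriting procedures,
one for maximal and one for selected literals, whose intermediate terms must stay
below a bound. Here a single innermost subterm suffices. For the purifying
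calculi, they also change the values of linked variables, count literals, and
split on whether the new values equal the old ones. Here \eqref{eq:normal} shows
that the troublesome links do not exist. They also verify the axioms of the
saturation framework, including that adding a conclusion makes an inference
redundant. This is useful for building provers with fair derivations, but the
completeness theorems neither state nor need it.

Productive clauses, the least counterexample, and the case distinction of
Lemma~\ref{lem:true} are due to Bachmair and Ganzinger \cite{BG94}. Excluding
reducible substitutions at the least counterexample, as in~\eqref{eq:normal}, is
standard in first-order logic; see Nieuwenhuis and Rubio \cite{NR01}. Our
recursion is a term-by-term form of the Bachmair--Ganzinger construction, in the
tradition of Peterson \cite{Pet83} and of Hsiang and Rusinowitch \cite{HR91}, who
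build equality interpretations along a well-order. Because a normal form is never
revised, we need no lemmas on confluence or on the preservation of truth values
between stages. Lemma~\ref{lem:persistent} is the subsumption argument of
Waldmann et al.\ \cite{WTRB20}, specialized to our setting.

Later work has extended the calculi to combinators \cite{BR20} and to
$\lambda$-terms \cite{BBTVW21}. The latter proof keeps the three-level
architecture, and the proof for the recent optimistic calculus \cite{BBHW25} has
six levels. These works treat richer logics, and neither our proof nor our
counterexample makes a claim about them. The Isabelle formalization by Desharnais
et al.\ \cite{DTWBT24} restructures the first-order proof by separating its
ground and nonground parts, whereas we gain from letting the lifting step see the
model. Waldmann's counterexample for destructive equality resolution
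\cite{Wal24} concerns a different question, but like ours it exploits redundancy
justified by ground instances that the calculus never combines.

\section{Conclusion}

Refutational completeness of the four $\lambda$-free superposition calculi
follows from one recursive definition of normal forms and one argument about the
least false clause. The effects of nonmonotonicity are confined to a single
lemma. The proof also identifies what the variable conditions demand of the
redundancy criterion. The published criterion meets this demand for three
calculi. For the fourth, it does so once \rn{ArgCong} is treated like
\rn{PosExt}.

\begin{thebibliography}{BBTVW21}

\bibitem[BBCW18]{BBCW18}
A.~Bentkamp, J.~C. Blanchette, S.~Cruanes, and U.~Waldmann.
Superposition for lambda-free higher-order logic.
In \emph{IJCAR 2018}, LNCS 10900, pages 28--46. Springer, 2018.

\bibitem[BBCW21]{BBCW21}
A.~Bentkamp, J.~Blanchette, S.~Cruanes, and U.~Waldmann.
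Superposition for lambda-free higher-order logic.
\emph{Log. Meth. Comput. Sci.}, 17(2):1:1--1:38, 2021. arXiv:2005.02094.

\bibitem[BBHW25]{BBHW25}
A.~Bentkamp, J.~Blanchette, M.~Hetzenberger, and U.~Waldmann.
Optimistic higher-order superposition. arXiv:2510.18429, 2025.

\bibitem[BBTVW21]{BBTVW21}
A.~Bentkamp, J.~Blanchette, S.~Tourret, P.~Vukmirovi\'c, and U.~Waldmann.
Superposition with lambdas. \emph{J. Autom. Reason.}, 2021. arXiv:2102.00453.

\bibitem[BG94]{BG94}
L.~Bachmair and H.~Ganzinger.
Rewrite-based equational theorem proving with selection and simplification.
\emph{J. Log. Comput.}, 4(3):217--247, 1994.

\bibitem[BR20]{BR20}
A.~Bhayat and G.~Reger.
A combinator-based superposition calculus for higher-order logic.
In \emph{IJCAR 2020, Part I}, LNCS 12166, pages 278--296. Springer, 2020.

\bibitem[DTWBT24]{DTWBT24}
M.~Desharnais, B.~Toth, U.~Waldmann, J.~Blanchette, and S.~Tourret.
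A modular formalization of superposition in Isabelle/HOL.
In \emph{ITP 2024}, LIPIcs, article 12. Schloss Dagstuhl, 2024.

\bibitem[HR91]{HR91}
J.~Hsiang and M.~Rusinowitch.
Proving refutational completeness of theorem-proving strategies: The transfinite
semantic tree method. \emph{J. ACM}, 38(3), 1991.

\bibitem[NR01]{NR01}
R.~Nieuwenhuis and A.~Rubio.
Paramodulation-based theorem proving.
In \emph{Handbook of Automated Reasoning}, volume~I, pages 371--443. Elsevier and
MIT Press, 2001.

\bibitem[Pet83]{Pet83}
G.~E. Peterson.
A technique for establishing completeness results in theorem proving with
equality. \emph{SIAM J. Comput.}, 12(1):82--100, 1983.

\bibitem[Wal24]{Wal24}
U.~Waldmann.
On the (in-)completeness of destructive equality resolution in the superposition
calculus. Technical report, arXiv:2405.03367, 2024.

\bibitem[WTRB20]{WTRB20}
U.~Waldmann, S.~Tourret, S.~Robillard, and J.~Blanchette.
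A comprehensive framework for saturation theorem proving.
In \emph{IJCAR 2020, Part I}, LNCS 12166, pages 316--334. Springer, 2020.

\end{thebibliography}
\end{document}
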